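\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\BD}{\mathbb D}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\renewcommand{\k}{\mathfrak k}
\renewcommand{\l}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\rc}{\mathrm c}
\newcommand{\CC}{\mathcal C}
\newcommand{\CI}{\mathcal I}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CV}{\mathcal V}
\newcommand{\sH}{\mathsf H}
\newcommand{\oH}{\operatorname H}
\newcommand{\oS}{\operatorname S}
\newcommand{\oU}{\operatorname U}
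\newcommand{\oZ}{\operatorname Z}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\wtop}{\wedge^{\mathrm{top}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Invariant functionals and cohomological induction]{The invariant functionals on cohomologically induced representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a character of a reductive subgroup $H$ of a real reductive group $G$. B.~Sun constructed $\chi$-invariant functionals on cohomologically induced representations of $G$, and proved that his construction yields all such functionals when $G$ is compact and connected. We extend this theorem to noncompact groups. For symmetric $H$ and locally constant $\chi$, we show that the construction is injective throughout the good range and determine its image. The result holds for all Ext groups, and the range is sharp. We also classify the distinguished unitary representations with nonzero cohomology for all symmetric pairs with $G$ connected semisimple. Their invariant functionals are unique up to scalars, come from Sun's construction, and do not vanish on the minimal $K$-type.
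\end{abstract}

\maketitle

\section{Introduction}

\subsection{Distinguished representations}\label{setup}
Let $G$ be a real reductive group in Harish-Chandra's class, with Cartan involution $\theta$ and maximal compact subgroup $K=G^\theta$. Gothic letters denote complexified Lie algebras, $\g=\k\oplus\p$ is the Cartan decomposition, and $\oZ(\g)$ is the center of $\oU(\g)$. Let $H$ be a $\theta$-stable closed subgroup with finitely many components, put $H_\rc:=H\cap K$, and let $\chi$ be a character of $H$. For an $(\h,H_\rc)$-module $M$ we write
\[
\Ext^i_H(M,\chi):=\Ext^i_{\h,H_\rc}(M,\chi)=\oH_i(\h,H_\rc;M\otimes\chi^{-1})^*,
\]
and $\Hom_H:=\Ext^0_H$. The same convention applies to other groups.

Let $\q=\l\oplus\n$ be a $\theta$-stable parabolic subalgebra, with complex conjugate $\bar\q=\l\oplus\bar\n$. Put
\[
L:=\operatorname N_G(\q),\quad L_\rc:=L\cap K,\quad C:=L_\rc\cap H_\rc,\quad \n_\rc:=\n\cap\k,\quad S:=\dim\n_\rc .
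\]
We assume that $G=LG^\circ H$, which is automatic when $G$ is connected. Throughout, $X$ is an $(\l,L_\rc)$-module of finite length with an infinitesimal character. Write
\[
V:=\oU(\g)\otimes_{\oU(\bar\q)}X,
\]
and let $\Pi(X)$ be the $(\g,K)$-module obtained from $V$ by the $S$-th derived Bernstein functor.

Suppose that
\begin{equation}\label{T}
\q+\h=\g\quad\text{and}\quad \q\cap\h=\bar\q\cap\h .
\end{equation}
Let $\varepsilon$ be the quadratic character of $L\cap H$ given by the action of $C$ on $\wtop(\h_\rc/\mathfrak c)$. Sun \cite{Sun} defines a linear map
\[
\Phi_X:\Hom_{L\cap H}(X,\varepsilon\chi)\rightarrow\Hom_H(\Pi(X),\chi).
\]
His main theorem \cite[Theorem 1.7]{Sun} is that $\Phi_X$ is surjective if $G$ is compact and connected. For noncompact $G$ he deduces, under a hypothesis on multiplicities, that some functional in the image is nonzero on a bottom layer \cite[Theorem 1.10]{Sun}. This leaves open whether there are other invariant functionals. That question is the subject of this paper. We will extend $\Phi_X=\Phi_X^0$ to maps
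\[
\Phi_X^i:\Ext^i_{L\cap H}(X,\varepsilon\chi)\rightarrow\Ext^i_H(\Pi(X),\chi)\qquad(i\geq0).
\]

Fix a Cartan subalgebra $\ft$ of $\l$, and let $W_\l\subset W$ be the Weyl groups of $\l$ and $\g$. Write the infinitesimal character of $X$ as $\Lambda+\rho(\n)$, where $\rho(\n)$ is half the sum of the roots of $\n$. Then $V$ and $\Pi(X)$ have infinitesimal character $\Lambda$. As usual, $X$ is \emph{good} if $\re\la\Lambda,\alpha\ra>0$ for all roots $\alpha$ of $\n$, and \emph{weakly good} if these numbers are $\geq0$.

Let $F$ be an irreducible finite-dimensional $\g$-module. We say that $X$ is \emph{attached to $F$} if it has the infinitesimal character of $F^\n\otimes\wtop\n$. Such an $X$ is good.

\subsection{Arbitrary subgroups}
Let $J_F$ be the annihilator of $F$ in $\oU(\g)^H$. A linear functional on a $\oU(\g)^H$-module $M$ is called \emph{$F$-primary} if it vanishes on $J_F^nM$ for some $n$.

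\begin{thm}\label{A}
Assume \eqref{T}, and let $X$ be attached to $F$. Then every $F$-primary element of $\Hom_H(\Pi(X),\chi)$ lies in the image of $\Phi_X$.
\end{thm}

If $G$ is compact and connected and $X$ is irreducible, then either $\Pi(X)=0$, or $X$ is attached to $F=\Pi(X)$ and every functional is $F$-primary. Thus Theorem \ref{A} contains Sun's theorem.

It also shows that $\Phi_X$ is surjective, for noncompact $G$ as well, whenever $\Hom_\h(F,\chi)\neq0$ and
\[
\oU(\g)^H\subset\oZ(\g)+\sum_{\xi\in\h}(\xi-\chi(\xi))\oU(\g).
\]
Indeed, the $\oZ(\g)$-part of an element of $J_F$ then kills $F$, and hence kills $\Pi(X)$.

\subsection{Symmetric subgroups}\label{symm}
Suppose now that $H$ is \emph{symmetric}, that is, open in $G^\sigma$ for an involution $\sigma$ commuting with $\theta$. Then $\Hom_H(\Pi(X),\chi)$ is also the space of continuous $\chi$-invariant functionals on the Casselman-Wallach globalization (\cite{BaD,BrD}, see \cite[Theorem 1.1]{Sun}). We call $\q$ \emph{$\sigma$-split} if $\sigma(\q)=\bar\q$. This implies \eqref{T}.

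For $\sigma$-split $\q$, choose a Cartan subspace $\fa\subset\l$ of $\g^{-\sigma}$. Let $\m$ be its centralizer in $\h$, and take $\ft=\ft_\m\oplus\fa$ with $\ft_\m\subset\m$. The algebra
\[
\BD:=\oU(\g)^H/(\oU(\g)^H\cap\h\oU(\g))
\]
is commutative and finite over the image of $\oZ(\g)$. Its characters are the Harish-Chandra characters $\gamma_\nu$, with $\nu\in\fa^*$ taken modulo the little Weyl group. The restriction of $\gamma_\nu$ to $\oZ(\g)$ is the infinitesimal character $\nu+\rho_\m$.

If $\chi$ is trivial on $\h$, then $\Ext^i_H(\Pi(X),\chi)$ is a finite sum of generalized eigenspaces of $\BD$, and its eigenvalues $\gamma_\nu$ satisfy $\nu+\rho_\m\in W\Lambda$. We call an eigenvalue \emph{leading} if $\nu$ can be chosen with
\[
\nu+\rho_\m\in W_\l\Lambda .
\]
The \emph{leading part} is the sum of the generalized eigenspaces with leading eigenvalues.

\begin{thm}\label{B}
Suppose that $H$ is symmetric, $\q$ is $\sigma$-split, $\chi$ is trivial on $\h$, and $X$ is good. Then for every $i\geq 0$ the map $\Phi^i_X$ is injective, and its image is the leading part of $\Ext^i_H(\Pi(X),\chi)$. All the $\Phi_X^i$ are bijective in each of the following cases:
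\begin{itemize}
\item[(a)] $\m$ is abelian;
\item[(b)] $\Hom_{L\cap H}(X,\varepsilon\chi)\neq0$, and $(\g,\h)$ has no factor $(\mathfrak e_6,\mathfrak{so}_{10}\oplus\C)$, $(\mathfrak e_6,\mathfrak f_4)$, $(\mathfrak e_7,\mathfrak e_6\oplus\C)$ or $(\mathfrak e_8,\mathfrak e_7\oplus\mathfrak{sl}_2)$.
\end{itemize}
\end{thm}

For the infinitesimal characters which occur in the cohomology of arithmetic groups, there are no exceptions, and $\chi$ need not be locally constant. We say that $\chi$ is \emph{balanced for $F$} if either $\chi$ is trivial on $\h$, or $\Hom_\h(F,\chi_0)\neq0$ for some character $\chi_0$ of $\h$ which agrees with $\chi$ on $\h_\rc$.

\begin{thm}\label{C}
Suppose that $H$ is symmetric, $\q$ is $\sigma$-split, $X$ is attached to $F$, and $\chi$ is balanced for $F$. Then $\Phi^i_X$ is bijective for every $i\geq0$.
\end{thm}

One might hope that $\Phi_X$ is surjective for all good $X$. This is false. The next proposition shows why the restrictions in the above theorems are needed.

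\begin{prp}\label{sharp}
Let $\chi$ be trivial.
\begin{itemize}
\item[(a)] For $(G,H)=(\SO(p,1)^\circ,\SO(p-1,1)^\circ)$, $p\geq4$, there is a good irreducible $X$ for which the source of $\Phi_X$ is zero and the target is not.
\item[(b)] For the same pair, there is a weakly good character $X$ for which the image of $\Phi_X$ is smaller than the leading part.
\item[(c)] For $(G,H)=(\GL_3(\C),\SL_2(\C))$, there are a Borel subalgebra $\q$ satisfying \eqref{T} and arbitrarily regular unitary characters $X$, attached to finite-dimensional modules, for which $\Phi_X$ is not surjective.
\end{itemize}
\end{prp}

\subsection{Cohomological test vectors}
Let $G$ be connected with compact center, and let $F$ be an irreducible finite-dimensional representation of $G$. Let $\pi$ be an irreducible unitarizable $(\g,K)$-module with $\oH^*(\g,K;F^\vee\otimes\pi)\neq0$. By \cite{VZ}, there is a $\theta$-stable parabolic subalgebra $\q$ such that
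\begin{equation}\label{VZ}
X=F^\n\otimes\wtop\n\ \text{ is a unitary character of $L$, and }\ \pi\cong\Pi(X).
\end{equation}
In general, $\q$ is not determined by $\pi$ and need not satisfy \eqref{T}. The next theorem makes no such assumption.

\begin{thm}\label{D}
Let $G$, $F$ and $\pi$ be as above. Let $H$ be symmetric and let $\chi$ be balanced for $F$. Then $\Hom_H(\pi,\chi)\neq0$ if and only if \eqref{VZ} holds for a $\sigma$-split $\q$ with $X|_{L\cap H}=\varepsilon\chi$. In that case $\Hom_H(\pi,\chi)$ is one-dimensional, it equals the image of $\Phi_X$, and its nonzero elements do not vanish on the minimal $K$-type of $\pi$.
\end{thm}

This removes the analytic hypothesis from Sun's criterion for the non-vanishing of modular symbols at infinity, whenever $H$ is symmetric.

\begin{cor}\label{mod}
Let $G,F,\pi,\q$ be as in \eqref{VZ}, let $H$ be symmetric, and put $d:=\dim\h/\h_\rc$. Assume that $\q+\h=\g$, and that either $d=\dim\n\cap\p$ and $\h\cap\q\subset\k$, or $d=\dim\q\cap\p$ and $\h\cap\n\subset\k$. Let $\chi_F$ be a character of $H$ such that $\chi_F\chi$ is trivial on $\h$ and equals $\wedge^d(\h/\h_\rc)$ on $H_\rc$. Then any two nonzero functionals in $\Hom_H(F^\vee,\chi_F)$ and $\Hom_H(\pi,\chi)$ induce a nonzero map
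\[
\oH^d(\g,K;F^\vee\otimes\pi)\rightarrow\oH^d(\h,H_\rc;\chi_F\chi)\cong\C .
\]
\end{cor}

\begin{remarks}
(a) The discrete series of $G/H$ were described in \cite{FJ,OM}. Bien \cite{Bi} studied them, and distinguished representations more generally, by means of $\mathcal D$-modules; see also \cite{MR}. Theorem \ref{D} needs no rank condition and concerns all invariant functionals, square integrable or not. For discrete series of $G/H$ with nonzero cohomology, it confirms the expectation in \cite[Section 1.2]{Sun} that $\Phi_X$ produces the functional of \cite{FJ,OM}.

(b) Periods and test vectors have been determined for particular pairs, for example in \cite{KS1} for orthogonal groups of rank one and in \cite{PWZ} for $(\GL_n(\C),\GL_n(\R))$. Uniqueness of twisted linear periods is now known for all characters \cite{LX}, so the multiplicity bound which Theorem \ref{C} gives for that pair is not new. The finiteness of the Ext groups for spherical $H$ is due to Kitagawa and to Li; see \cite{Li}.

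(c) The de Rham description of Zuckerman functors used below goes back to \cite{DV,MP}. Y.~Oshima \cite{Os} studied discrete branching laws by restricting to an open $H_\rc$-orbit. Translation functors are applied to branching multiplicities in \cite{KS2,Ko}. The weight estimate in Section \ref{secC} is in the spirit of Teleman's estimate on unstable strata \cite{Te}.

(d) We do not treat the continuity of the functionals when $H$ is not symmetric.
\end{remarks}

In Section \ref{secopen} we interpret $\Phi_X$ as restriction to an open orbit. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{secA}, \ref{secB} and \ref{secC}. Section \ref{secD} treats unitary representations with nonzero cohomology, and Section \ref{secex} contains the examples of Proposition \ref{sharp}.

\section{Restriction to the open orbit}\label{secopen}

\subsection{Cohomological induction as de Rham cohomology}
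This subsection does not use \eqref{T}. For a subalgebra $\fs$ of $\g$, the Poincar\'e-Birkhoff-Witt theorem shows that the filtration of $V$ by the $\fs$-modules $\oU(\fs)\oU_m(\g)X$ has successive quotients
\begin{equation}\label{pbw}
\oU(\fs)\otimes_{\oU(\fs\cap\bar\q)}\bigl(\oS^m(\g/(\fs+\bar\q))\otimes X\bigr)\qquad(m\geq0).
\end{equation}

Bold letters denote the complexifications of compact groups. Put
\[
\mathbf Q:=\mathbf L_\rc\exp(\overline{\n_\rc})\quad\text{and}\quad Y:=\mathbf Q\backslash\mathbf K .
\]
Then $Y$ is smooth and projective of dimension $S$, and $\mathbf H_\rc$ permutes its components transitively. Hence an open $\mathbf H_\rc$-orbit in $Y$, if there is one, is dense and unique.

The group $\mathbf Q$ acts algebraically on $V$. Let $\CV$ be the sheaf on $Y$ of regular functions $u$ from open subsets of $\mathbf K$ to $V$ such that $u(qk)=q.u(k)$ for $q\in\mathbf Q$. It has the integrable connection
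\[
(\nabla_\xi u)(k)=\frac{d}{dt}\Big|_{t=0}u(e^{t\xi}k)-\xi.u(k)\qquad(\xi\in\k/(\bar\q\cap\k)).
\]
The group $\mathbf K$ acts by right translation. The algebra $\oU(\g)$ acts by $\mathcal O_Y$-linear horizontal endomorphisms, through
\begin{equation}\label{act}
(z.u)(k)=(\Ad_kz).u(k).
\end{equation}
For a smooth variety $U$ mapping to $Y$, let $\sH^i(U)$ be the algebraic de Rham cohomology of $U$ with coefficients in the pullback of $\CV$. We use the algebraic Poincar\'e lemma in the following form: de Rham cohomology with coefficients in a quasi-coherent sheaf with integrable connection is unchanged by pullback along an \'etale locally trivial bundle of affine spaces.

The map $\mathbf L_\rc\backslash\mathbf K\rightarrow Y$ is such a bundle. Its source is affine, and its de Rham complex is the standard complex for $\oH^*(\k,L_\rc;\C[K]\otimes V)$. By Zuckerman duality (\cite[Corollary 3.7]{KV}, \cite[Section 2.1]{Sun}), $\sH^i(Y)$ is therefore the $(2S-i)$-th derived Bernstein functor of $V$. In particular,
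\[
\sH^S(Y)=\Pi(X).
\]
The vanishing theorem \cite[Theorem 0.50]{KV} says that
\begin{equation}\label{van}
\sH^i(Y)=0\quad\text{for $i\neq S$, if $X$ is weakly good.}
\end{equation}

\begin{lem}\label{inj}
Let $U\rightarrow Y$ be \'etale with dense image, with $U$ affine. Then $\sH^i(U)=0$ for $i\neq S$, and $\sH^S(Y)\rightarrow\sH^S(U)$ is injective.
\end{lem}
\begin{proof}
By \eqref{pbw} with $\fs=\k$, the $\mathcal D_Y$-module $\CV$ has an exhaustive increasing filtration with quotients $\mathcal D_Y\otimes_{\mathcal O_Y}\mathcal W_m$. Here the $\mathcal W_m$ are homogeneous vector bundles, possibly of infinite rank. So the de Rham complex of $\CV$ is exact except in degree $S$, where its cohomology sheaf is filtered by the bundles $\Omega^S_Y\otimes\mathcal W_m$. The same is true on $U$.

It follows that $\sH^i(U)=0$ for $i<S$, and that $\sH^S$ is the space of global sections of that sheaf. A nonzero section on $Y$ has a nonzero leading term in some $\Omega^S_Y\otimes\mathcal W_m$, and this term remains nonzero on $U$. Finally, $\sH^i(U)=0$ for $i>S$ since $U$ is affine of dimension $S$.
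\end{proof}

\subsection{The map $\Phi_X$}
Now assume \eqref{T}. Then $\h+\bar\q=\g$ and $\h\cap\bar\q=\l\cap\h$. Taking $\theta$-fixed parts, we see that
\[
\widetilde Y:=\mathbf C\backslash\mathbf H_\rc\rightarrow Y
\]
is a finite \'etale covering of the open $\mathbf H_\rc$-orbit $Y_0$. Both $\widetilde Y$ and $Y_0$ are affine, because the stabilizers are reductive. Put $\CI:=\sH^S(\widetilde Y)$ and $\CI_0:=\sH^S(Y_0)$. Lemma \ref{inj} gives inclusions of $(\g,H_\rc)$-modules
\[
\Pi(X)\subset\CI_0\subset\CI .
\]
The trace map shows that $\CI_0$ is a direct summand of $\CI$. We write
\[
\CQ:=\CI_0/\Pi(X).
\]

If $H$ is symmetric and $\q$ is $\sigma$-split, then $\CI_0=\CI$. Indeed, $\mathbf Q\cap\mathbf H_\rc$ lies in $\mathbf Q\cap\sigma(\mathbf Q)=\mathbf L_\rc$, and $\mathbf L_\rc\cap\mathbf H_\rc=\mathbf C$ by the polar decomposition.

\begin{prp}\label{shap}
There are natural isomorphisms
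\begin{align*}
\oH_i(\h,H_\rc;\CI\otimes\chi^{-1})&\cong\oH_i(\h,C;V\otimes\varepsilon\chi^{-1})\\
&\cong\oH_i(\l\cap\h,C;X\otimes\varepsilon\chi^{-1}),
\end{align*}
the first of which is $\oU(\g)^H$-linear. Under the dual isomorphism for $i=0$, the map $\Phi_X$ is the restriction of functionals from $\CI$ to $\Pi(X)$.
\end{prp}
\begin{proof}
We have $\sH^j(\widetilde Y)=\oH^j(\h_\rc,C;\C[H_\rc]\otimes V)$. By Zuckerman duality, this is the $(S-j)$-th derived functor of the Bernstein functor $\mathcal B$ from $(\h,C)$-modules to $(\h,H_\rc)$-modules, applied to $V\otimes\varepsilon$. So $\CI=\mathcal B(V\otimes\varepsilon)$, and the higher derived functors vanish by Lemma \ref{inj}.

The functor $\mathcal B$ preserves projectives, and $\Hom_{\h,H_\rc}(\mathcal B(M),\chi)=\Hom_{\h,C}(M,\chi)$. This gives the first isomorphism. By \eqref{act}, the action of $z\in\oU(\g)^H$ on $\CI$ is obtained by applying $\mathcal B$ to its action on $V$, so this isomorphism is $\oU(\g)^H$-linear. The second isomorphism is Shapiro's lemma for $V=\oU(\h)\otimes_{\oU(\l\cap\h)}X$.

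In degree zero, a functional $\varphi$ on $X$ extends to an $(\h,C)$-equivariant functional $\psi$ on $V$. The corresponding functional on $\CI$ sends a cochain $u$ of top degree to $\int_{H_\rc}\chi(c)^{-1}\psi(u(c))\,dc$. The map $\Pi(X)\rightarrow\CI$ is the restriction of cochains from $(\k,L_\rc;\C[K]\otimes V)$ to $(\h_\rc,C;\C[H_\rc]\otimes V)$. The composition is the definition of $\Phi_X(\varphi)$ in \cite[Section 2.3]{Sun}.
\end{proof}

We define $\Phi^i_X$ to be the restriction map $\Ext^i_H(\CI,\chi)\rightarrow\Ext^i_H(\Pi(X),\chi)$.

\section{A proof of Theorem \ref{A}}\label{secA}

In this section we assume \eqref{T}, and that $X$ is good. We construct elements of $\oU(\g)^H$ which clear the poles along $Y\setminus Y_0$.

\subsection{An equation for the boundary}
Let $\mathbf G:=\mathrm{Int}(\g)$. Fix a $G$-invariant and $\theta$-invariant symmetric form $B$ on $\g$ such that $-B(\xi,\theta\bar\xi)$ is positive definite. When $H$ is symmetric we take it to be $\sigma$-invariant. Let $p_\h$ be the orthogonal projection onto $\h$, let $(u_a)$ be a basis of $\bar\n$, and put
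\[
f(g):=\det\bigl(B(p_\h g^{-1}u_a,\,p_\h g^{-1}u_b)\bigr)_{a,b}\qquad(g\in\mathbf G).
\]
This function is right $H$-invariant. On the left it transforms under the parabolic subgroup attached to $\bar\q$ by the character $\mu:=4\rho(\n)$.

Since $\bar\q^\perp=\bar\n$, condition \eqref{T} shows that $p_\h$ maps $\bar\n$ isomorphically onto the orthogonal complement of $\l\cap\h$ in $\h$. That complement is nondegenerate, so $f(1)\neq0$. If $k\in\mathbf K$ and $f(\Ad_k)\neq0$, then $\Ad_k\h+\bar\q=\g$, so the $\mathbf H_\rc$-orbit of $\mathbf Qk$ is open. Therefore $Y_0$ is exactly the locus where $f\neq0$.

For $j\geq1$, let $F_j$ be the irreducible $\mathbf G$-module with highest weight $j\mu$, and let $\pi_j:F_j\rightarrow F_j/\bar\n F_j=\C_{j\mu}$ be the projection. By the Borel-Weil theorem there is a unique $w_j\in F_j$ such that
\[
f(g)^j=\pi_j(gw_j).
\]
It is fixed by $H$. Give $F_j$ an inner product invariant under the compact real form of $\mathbf G$ defined by $\theta$. The functional $\ell_j:=(\,\cdot\,,w_j)$ is $H$-invariant because $H$ is $\theta$-stable. It is nonzero on the highest weight line because $\pi_j(w_j)\neq0$.

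\begin{lem}\label{norm}
If $\xi\neq j\mu$ is a weight of $F_j$, then $\Lambda+\xi\notin W(\Lambda+j\mu)$.
\end{lem}
\begin{proof}
Let $\re\Lambda$ be the real part of $\Lambda|_{\ft\cap[\g,\g]}$. Choose a positive system which contains the roots of $\n$ and makes $\re\Lambda$ dominant. Then $j\mu-\xi$ is a sum of positive roots, and at least one of them is a root of $\n$. Hence $\la\re\Lambda,\xi\ra<\la\re\Lambda,j\mu\ra$. Since $\|\xi\|\leq\|j\mu\|$, we get $\|\re\Lambda+\xi\|<\|\re\Lambda+j\mu\|$.
\end{proof}

\subsection{Clearing the poles}
We recall Kostant's theorem on tensor products \cite[Theorem 7.133]{KV}. If $M$ has infinitesimal character $\Lambda$ and $E$ is finite-dimensional, then $M\otimes E$ is killed by an ideal of finite codimension in $\oZ(\g)$, and its generalized infinitesimal characters are of the form $\Lambda+\xi$ with $\xi$ a weight of $E$.

Apply this to the quotient of $\oU(\g)$ by the infinitesimal character $\Lambda$. We obtain $p_j\in\oZ(\g)$ which, for every $M$ with infinitesimal character $\Lambda$, acts on $M\otimes F_j$ as the projection onto the $(\Lambda+j\mu)$-primary component. Consider the image of $p_j$ in $\oU(\g)\otimes\operatorname{End}(F_j)$ under the coproduct, and contract it with $w_j$ and $\ell_j$. The result is an element $D_j\in\oU(\g)^H$ such that
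\begin{equation}\label{Dj}
D_jv=(1\otimes\ell_j)\,p_j\,(v\otimes w_j)\qquad(v\in M).
\end{equation}

\begin{prp}\label{tors}
Every element of $\oH_i(\h,H_\rc;\CQ\otimes\chi^{-1})$ is killed by $D_j$ for all sufficiently large $j$.
\end{prp}
\begin{proof}
Consider the surjection
\[
\Theta:V\otimes F_j\cong\oU(\g)\otimes_{\oU(\bar\q)}(X\otimes F_j)\rightarrow\oU(\g)\otimes_{\oU(\bar\q)}(X\otimes\C_{j\mu})
\]
induced by $\pi_j$. By Kostant's theorem for $\l$, the generalized infinitesimal characters of its kernel have the form $\Lambda+\xi$, where $\xi\neq j\mu$ is a weight of $F_j$. So $p_j$ factors through $\Theta$, by Lemma \ref{norm}.

Let $v=u\otimes v_0\in V$, with $u\in\oU_m(\g)$ and $v_0\in X$. Write $\sum u'\otimes u''$ for the coproduct of $u$, and $\mathrm t$ for the antipode. Then
\[
\Theta(v\otimes gw_j)=\sum u'\otimes v_0\otimes\pi_j((u'')^{\mathrm t}gw_j).
\]
As functions of $g$, the last factors are derivatives of $f^j$ of order at most $m$. They are therefore divisible by $f^{j-m}$. Hence so is the regular function
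\[
g\mapsto(\Ad_gD_j)v=(1\otimes g\ell_j)\,p_j\,(v\otimes gw_j).
\]

Since $Y_0$ is affine, an element of $\CI_0$ is represented by a $\CV$-valued $S$-form $\omega$ on $Y_0$. Its lift to $\mathbf K$ takes values in some $\oU_m(\g)X$ and has a pole of some order $m'$ along $f=0$. By \eqref{act}, the form $D_j\omega$ is regular on $Y$ for $j\geq m+m'$. Being of top degree, it is closed, and so it defines an element of $\Pi(X)$. Thus every element of $\CQ$ is killed by $D_j$ for large $j$. A cycle involves only finitely many elements of $\CQ$, and the proposition follows.
\end{proof}

\subsection{End of the proof}
Let $X$ be attached to $F$. Give $F$ an inner product invariant under the compact form of $[\g,\g]$. On $F\otimes F_j$, the element $p_j$ is the orthogonal projection onto the Cartan product. The Cartan product of two nonzero vectors is nonzero, being a product of two nonzero sections on the flag variety. Hence
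\[
(D_jv,v)=\|p_j(v\otimes w_j)\|^2>0\qquad(0\neq v\in F).
\]
So $D_j$ is invertible on $F$, and for every $n$ there is a polynomial $R$ with $1-R(D_j)D_j\in J_F^n$. By Proposition \ref{tors}, there is no nonzero $F$-primary functional on $\oH_1(\h,H_\rc;\CQ\otimes\chi^{-1})$.

In the exact sequence
\[
\Hom_H(\CI_0,\chi)\rightarrow\Hom_H(\Pi(X),\chi)\rightarrow\Ext^1_H(\CQ,\chi),
\]
the second map is the transpose of a $\oU(\g)^H$-linear map. It therefore kills all $F$-primary functionals. Such a functional thus extends to $\CI_0$, and then to $\CI$ because $\CI_0$ is a direct summand. Theorem \ref{A} now follows from Proposition \ref{shap}.

\section{A proof of Theorem \ref{B}}\label{secB}

We keep the assumptions of Theorem \ref{B}, so that $\CI_0=\CI$. For a $(\g,H_\rc)$-module $M$, abbreviate $\oH_i(M):=\oH_i(\h,H_\rc;M\otimes\chi^{-1})$. Projective $(\g,H_\rc)$-modules are projective over $(\h,H_\rc)$, so the $\oH_i$ are the derived functors of $\oH_0$ on $(\g,H_\rc)$-modules. The action of $\oU(\g)^H$ on $\oH_0$ factors through $\BD$. Hence the same is true of its action on every $\oH_i$.

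\begin{lem}\label{lead}
All eigenvalues of $\BD$ on $\oH_i(\CI)$ are leading.
\end{lem}
\begin{proof}
Let $\BD_L$ be the analogue of $\BD$ for $(L,L\cap H)$, with characters $\gamma^L_\nu$. Each $z\in\BD$ is congruent to a unique $z_L\in\BD_L$ modulo $\h\oU(\g)+\oU(\g)\bar\n$. The definition of the Harish-Chandra homomorphism gives
\[
\gamma_\nu(z)=\gamma^L_{\nu+\rho(\n)}(z_L).
\]
Under the isomorphisms of Proposition \ref{shap}, $z$ acts as $z_L$. This is clear for $i=0$. It follows for all $i$ because the last two groups in that proposition are the derived functors, in the $(\l,C)$-module $X$, of the groups for $i=0$.

If $\gamma^L_{\nu+\rho(\n)}$ is an eigenvalue of $\BD_L$ on the homology of $X$, then $\nu+\rho(\n)+\rho_\m\in W_\l(\Lambda+\rho(\n))$. That is, $\nu+\rho_\m\in W_\l\Lambda$.
\end{proof}

\begin{lem}\label{bfun}
If $\nu+\rho_\m\in W_\l\Lambda$, then $\gamma_\nu(D_j)\neq0$ for all $j\geq1$.
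\end{lem}
\begin{proof}
We may take $\Lambda=\nu+\rho_\m$. If $\alpha$ is a root of $\n$, then so is $-\sigma\alpha$. Hence
\[
2\re\la\nu,\alpha\ra=\re\la\Lambda,\alpha-\sigma\alpha\ra>0 .
\]
Let $G^d$ be a connected real reductive group with complexified Lie algebra $\g$, whose Cartan involution induces $\sigma$, and which acts on $F_j$. Its maximal compact subgroup $K^d$ has complexified Lie algebra $\h$. We choose $G^d$ with a minimal parabolic subgroup $P=MAN$ such that $\Lie(A)_\C=\fa$ and $\Lie(P)_\C\subset\q$. By the above inequality, we may also arrange that $\re\nu$ is dominant for $P$. Let $\bar P$ be the opposite subgroup.

Write $I_P(\nu)$ for the Harish-Chandra module of the normalized spherical principal series, and $1_\nu$ for its spherical vector. The algebra $\BD$ acts on $1_\nu$ by $\gamma_\nu$. Kostant's theorem \cite{Kos} says that $1_\nu$ is cyclic in $I_P(\nu)$ when $\re\nu$ is dominant for $P$. By duality, the spherical vectors generate irreducible submodules $T\subset I_{\bar P}(\nu)$ and $T'\subset I_P(-\nu)$. An irreducible spherical module is determined by its character of $\BD$, so $T'$ is the contragredient of $T$. Put $E:=p_j(T\otimes F_j)$.

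The projection $\pi_j$ induces a surjection
\[
I_{\bar P}(\nu)\otimes F_j\rightarrow I_{\bar P}(\nu+j\mu).
\]
Here $M$ acts trivially on $\C_{j\mu}$, since $\pi_j(w_j)\neq0$. The kernel is filtered by principal series with infinitesimal characters $\Lambda+\xi$, where $\xi\neq j\mu$ is a weight of $F_j$. By Lemma \ref{norm}, $E$ embeds in $I_{\bar P}(\nu+j\mu)$. The vector $1_\nu\otimes w_j$ maps to $\pi_j(w_j)1_{\nu+j\mu}\neq0$. So $E^{K^d}$ is one-dimensional and is spanned by $p_j(1_\nu\otimes w_j)$.

Similarly, restriction of functionals to the highest weight line of $F_j$ induces a map
\[
I_P(-\nu)\otimes F_j^\vee\rightarrow I_P(-\nu-j\mu),
\]
which does not kill $1_{-\nu}\otimes\ell_j$. This vector therefore has a nonzero component in the $-(\Lambda+j\mu)$-primary part of $T'\otimes F_j^\vee$, which is the contragredient of $E$. Thus $1_{-\nu}\otimes\ell_j$ is a nonzero $K^d$-invariant functional on $E$, and it is nonzero on $E^{K^d}$. By \eqref{Dj},
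\[
\gamma_\nu(D_j)\la1_\nu,1_{-\nu}\ra=\la p_j(1_\nu\otimes w_j),1_{-\nu}\otimes\ell_j\ra\neq0.\qedhere
\]
\end{proof}

By Lemma \ref{bfun}, every $D_j$ is invertible on the leading part of $\oH_i(\CQ)$. By Proposition \ref{tors}, this leading part is zero. The long exact sequence and Lemma \ref{lead} now show that $\oH_i(\Pi(X))\rightarrow\oH_i(\CI)$ is an isomorphism on the leading part and is zero on the other generalized eigenspaces. Taking duals proves the first assertion of Theorem \ref{B}.

In case (a) we have $\rho_\m=0$, and no root vanishes on $\fa$. Let $\gamma_\nu$ be an eigenvalue, so that $\nu=w\Lambda$ with $w\in W$. Choose a positive system which contains the roots of $\n$ and comes from an ordering of the restricted roots. Moving $\nu$ by the little Weyl group and $\Lambda$ by $W_\l$, we may assume that both have dominant real parts. Then $w$ fixes $\re\Lambda$. As $X$ is good, $w\in W_\l$, and the eigenvalue is leading.

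In case (b), the map $\oZ(\g)\rightarrow\BD$ is surjective by Helgason's theorem \cite{He}. So at most one character of $\BD$ lies over $\Lambda$. Since $\oH_0(\CI)\neq0$, this character is leading by Lemma \ref{lead}. This finishes the proof of Theorem \ref{B}.

\section{A proof of Theorem \ref{C}}\label{secC}

In this section $H$ is symmetric and $X$ is attached to $F$. We allow $\q$ to be any $\theta$-stable parabolic subalgebra, since this is needed in Section \ref{secD}. Let $\lambda$ be the highest weight of $F$ for a positive system containing the roots of $\n$. We take $\Lambda=\lambda+\rho(\n)+\rho_\l$.

\subsection{A bigrading}
Fix $x\in\sqrt{-1}\Lie(K)$ such that $\q$ is the sum of the nonnegative eigenspaces of $\operatorname{ad}x$. For a point $\mathbf Qk\in Y$, put
\[
\sigma':=\Ad_k\circ\sigma\circ\Ad_k^{-1},\qquad\h':=\Ad_k\h,\qquad\chi':=\chi\circ\Ad_k^{-1}.
\]
Every Borel subalgebra of $\k$ contains a $\sigma'$-stable Cartan subalgebra \cite{Sp}. Every Cartan subalgebra of $\k$ contained in $\bar\q$ is $\mathbf Q$-conjugate to one containing $x$. So we may choose the representative $k$ such that $y:=\sigma'(x)$ commutes with $x$. We always do so, and we put
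\[
\beta:=x+y\in\h'\cap\k .
\]

Let $\g_{a,b}$ be the subspace on which $\operatorname{ad}x=a$ and $\operatorname{ad}y=b$. It is $\theta$-stable and dual to $\g_{-a,-b}$, and $\sigma'(\g_{a,b})=\g_{b,a}$. After conjugating in $\l$, we may assume that $\ft\subset\g_{0,0}$. Put
\[
\fu:=\bigoplus_{b<0}\g_{0,b},\qquad\fv:=\bigoplus_{a<0,\,b<0}\g_{a,b}=\fv^+\oplus\fv^-,
\]
where $\fv^\pm$ is the $\pm1$-eigenspace of $\sigma'$. Then
\[
\fb:=\h'\cap\bar\q=\fr\oplus\fw,\qquad\fr:=\h'\cap\g_{0,0},\qquad\fw:=\{u+\sigma'u\mid u\in\fu\}\oplus\fv^+ .
\]
The algebra $\fr$ is reductive, and $\beta$ is central in it. The subspace $\fw$ is a nilpotent ideal on which $\beta$ has negative eigenvalues. The ideal $\fv^+$ acts trivially on $X$, and $\fw/\fv^+$ acts on $X$ through its isomorphism with $\fu$. Finally, $\g/(\h'+\bar\q)$ is dual to $\h'^\perp\cap\bar\n=\fv^-$.

Put $t_\pm:=-\tr(\beta|\fv^\pm)$ and $t_0:=-\tr(\beta|\fu)$. These numbers are nonnegative, and $t_->0$ exactly when $\h'+\bar\q\neq\g$. We have
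\begin{equation}\label{trace}
\tr(\beta|\n)=t_++t_-+t_0\quad\text{and}\quad\tr(\beta|\n\cap\p)\geq0 .
\end{equation}
Indeed, in both traces the contributions of the $\g_{a,b}$ with $a>0>b$ cancel under $(a,b)\mapsto(-b,-a)$.

We will use the following condition:
\begin{equation}\label{star}
\re\chi'(\beta)\leq\re e\quad\text{for every eigenvalue $e$ of $\beta$ on $F^\n$.}
\end{equation}

\begin{lem}\label{bal}
Suppose that $\chi$ is balanced for $F$. Then either \eqref{star} holds at every point of $Y$, or $\Ext^*_H(M,\chi)=0$ for every $(\g,H_\rc)$-module $M$ with infinitesimal character $\Lambda$.
\end{lem}
\begin{proof}
First suppose that $\chi$ is trivial on $\h$ and that one of these Ext groups is nonzero. Then some character $\gamma_\nu$ of $\BD$ lies over $\Lambda$. (Here $\fa$ is any Cartan subspace of $\g^{-\sigma}$.) Since $-\sigma(\nu+\rho_\m)=\nu-\rho_\m$ is $W$-conjugate to $\nu+\rho_\m$, the twist of $F$ by $\sigma$ is isomorphic to $F^\vee$. So is its twist by $\sigma'$. Hence the eigenvalues of $y$ on $F$ are the negatives of those of $x$. Now $x$ acts on $F^\n$ by its eigenvalue of largest real part on $F$. So $\re e\geq0$ for every eigenvalue $e$ of $\beta$ on $F^\n$.

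Next suppose that $\Hom_\h(F,\chi_0)\neq0$, where $\chi_0$ agrees with $\chi$ on $\h_\rc$. Put $\chi_0':=\chi_0\circ\Ad_k^{-1}$, so that $\chi_0'(\beta)=\chi'(\beta)$. As $\Ad_k$ is inner, $\Hom_{\h'}(F,\chi_0')\neq0$. The module $F$ is a quotient of $\oU(\g)\otimes_{\oU(\q)}F^\n$. By \eqref{pbw} with $\q$ in place of $\bar\q$, there is for some $m$ a nonzero $(\h'\cap\q)$-equivariant functional
\[
\oS^m(\g/(\h'+\q))\otimes F^\n\rightarrow\chi'_0 .
\]
The eigenvalues of $\beta$ on the first factor are $\leq0$. The nilpotent ideal of $\h'\cap\q$ opposite to $\fw$ acts on $F^\n$ through $\bigoplus_{b>0}\g_{0,b}$. Since $F^\n$ is irreducible over $\l$, its coinvariants under this ideal are the lowest eigenspace of $\beta$. Filtering the first factor by the eigenvalues of $\beta$, we obtain \eqref{star}.
\end{proof}

\subsection{The homology of the fibers}

\begin{lem}\label{fib}
Assume \eqref{star} at the point $\mathbf Qk$.
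\begin{itemize}
\item[(a)] If $\h'+\bar\q\neq\g$, then $\oH_i(\h';V\otimes\chi'^{-1})=0$ for all $i$.
\item[(b)] If $\h'+\bar\q=\g$ and $\dim X=1$, then $\oH_i(\h';V\otimes\chi'^{-1})=0$ for $i<\dim\fw$. It vanishes for all $i$ unless $\fr$ acts on $F^\n$ by $\chi'$.
\end{itemize}
\end{lem}
\begin{proof}
By \eqref{pbw} and Shapiro's lemma, we have to consider the groups $\oH_*(\fb;E_m)$, where
\[
E_m:=\oS^m((\fv^-)^*)\otimes X\otimes\chi'^{-1}.
\]
These are the limit of the Hochschild-Serre spectral sequence $\oH_*(\fr;\oH_*(\fw;E_m))$. Since $\beta$ is central in $\fr$, only its generalized $0$-eigenspace in $\oH_*(\fw;E_m)$ contributes.

(a) Use the spectral sequence for the ideal $\fv^+$ of $\fw$, and filter the finite-dimensional coefficient modules by the eigenvalues of $\beta$. This shows that every eigenvalue of $\beta$ on $\oH_*(\fw;E_m)$ has the form $e_1+e_2+e_3-\chi'(\beta)$. Here $e_1\geq0$ is an eigenvalue on $\oS^m((\fv^-)^*)$, $e_2\geq-t_+$ is an eigenvalue on $\wedge\fv^+$, and $e_3$ is an eigenvalue on $\oH_*(\fu;X)$.

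By the Casselman-Osborne theorem \cite[Chapter VII]{KV}, the generalized infinitesimal characters of $\g_{0,0}$ on $\oH_*(\fu;X)$ have the form $w(\Lambda+\rho(\n))+\rho(\fu)$ with $w\in W_\l$. Thus
\[
e_3=(w\lambda)(\beta)+\tr(\beta|\n)+(w\rho_\l)(\beta)-t_0/2 .
\]
We have $(w\rho_\l)(\beta)\geq-t_0/2$, and $w\lambda$ is a weight of $F^\n$. By \eqref{trace} and \eqref{star},
\[
\re(e_1+e_2+e_3-\chi'(\beta))\geq t_->0 .
\]

(b) Here $\fv^-=0$, so only $E_0$ occurs, and $X\cong F^\n\otimes\wtop\n$ as $\l$-modules. As characters of $\fr$,
\[
\wtop\n\cong\wtop(\g/\bar\q)\cong\wtop(\h'/\fb)\cong(\wtop\fw)^{-1}.
\]
So $\fr$ acts on $\wtop\fw\otimes E_0$ by the character $F^\n\otimes\chi'^{-1}$, whose value at $\beta$ has real part $\geq0$. On $\wedge^i\fw\otimes E_0$ with $i<\dim\fw$, the eigenvalues of $\beta$ have strictly larger real parts. Hence the homology in degree $i$ is
\[
\oH_{i-\dim\fw}(\fr;F^\n\otimes\chi'^{-1}).
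\]
A nontrivial character of a reductive Lie algebra has no homology, and (b) follows.
\end{proof}

\subsection{From the fibers to the whole variety}
The next lemma rests on Dixmier's countability argument.

\begin{lem}\label{count}
Let $A$ be a finitely generated commutative $\C$-algebra, and let $Z\subset\operatorname{Spec}A$ be closed. Let $\CC$ be a bounded complex of flat $A$-modules of at most countable dimension over $\C$. If the fiber of $\CC$ at every closed point of $Z$ is exact, then $\CC\otimes_AE$ is exact for every $A$-module $E$ supported on $Z$.
\end{lem}
\begin{proof}
Such an $E$ is a union of iterated extensions of modules $A/\mathfrak P$, where $\mathfrak P\in Z$ is prime. We argue by induction on the dimension of the support, and may assume that $E=A/\mathfrak P$ with $\mathfrak P$ not maximal. For $a\notin\mathfrak P$, the complex $\CC\otimes E/aE$ is exact by induction. So $a$ acts bijectively on the cohomology of $\CC\otimes E$. This cohomology is therefore a vector space over the fraction field of $A/\mathfrak P$. That field has uncountable dimension over $\C$, so the cohomology is zero.
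\end{proof}

Let $U\subset Y$ be the set of points where $\h'+\bar\q=\g$. It is either empty or the open $\mathbf H_\rc$-orbit. Consider the standard complex
\[
\CC:=\wedge^\bullet\h\otimes\CV\otimes\chi^{-1}
\]
for $\h$-homology, with $\wedge^i\h$ in degree $-i$. It is an $\mathbf H_\rc$-equivariant complex of $\mathcal D_Y$-modules which are flat over $\mathcal O_Y$. By \eqref{act}, its fiber at $\mathbf Qk$ computes $\oH_*(\h';V\otimes\chi'^{-1})$. We write $\mathbb H^*$ for de Rham hypercohomology.

\begin{prp}\label{open}
Assume \eqref{star} at every point of $Y$. Then restriction to $U$ induces isomorphisms
\[
\oH_i(\h;\Pi(X)\otimes\chi^{-1})\cong\mathbb H^{S-i}(U,\CC).
\]
If $\q$ is $\sigma$-split, then all the $\Phi^i_X$ are bijective.
\end{prp}
\begin{proof}
By \eqref{van}, the left side is $\mathbb H^{S-i}(Y,\CC)$. Let $Z:=Y\setminus U$. On an affine open subset of $Y$, the local cohomology of $\CC$ along $Z$ is the derived tensor product of $\CC$ with the local cohomology of $\mathcal O_Y$ along $Z$. It vanishes by Lemma \ref{fib}(a) and Lemma \ref{count}. The same holds for each $\Omega_Y^p\otimes\CC$. This proves the first assertion.

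If $\q$ is $\sigma$-split, then $U=Y_0=\widetilde Y$. By Lemma \ref{inj}, the right side is $\oH_i(\h;\CI\otimes\chi^{-1})$. Hence $\oH_*(\h;M)=0$ for $M:=\CQ\otimes\chi^{-1}$. There is a Hochschild-Serre spectral sequence \cite{HS}
\[
E^2_{p,q}=\oH_p(\h,\h_\rc;M)\otimes\oH_q(\h_\rc)\Rightarrow\oH_{p+q}(\h;M).
\]
The lowest nonzero group $\oH_p(\h,\h_\rc;M)$, if there were one, would survive in it. So all these groups vanish, and so do their coinvariants $\oH_p(\h,H_\rc;M)$ under $H_\rc/H_\rc^\circ$. The long exact sequence shows that the $\Phi^i_X$ are bijective.
\end{proof}

Theorem \ref{C} follows from Proposition \ref{open} and Lemma \ref{bal}. In the second alternative of that lemma, the source and the target of $\Phi^i_X$ are both zero.

\section{Unitary representations with nonzero cohomology}\label{secD}

We keep the assumptions of Theorem \ref{D}, and fix $\q$ and $X$ as in \eqref{VZ}. Then $F^\n$ is a line on which $\l\cap\p$ acts trivially. We use two further facts from \cite{VZ}. First, the minimal $K$-type $\tau$ of $\pi$ is the bottom layer, and it is isomorphic to the $K$-module generated by the line
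\[
F^\n\otimes\wtop(\n\cap\p)\subset F\otimes\wedge\p .
\]
Second, $\pi$ is the only irreducible unitarizable $(\g,K)$-module which contains $\tau$ and has the infinitesimal character of $F$ \cite[Proposition 6.1]{VZ}.

\subsection{A $\sigma$-split parabolic subalgebra}

\begin{prp}\label{split}
If $\Hom_H(\pi,\chi)\neq0$, then \eqref{VZ} holds for some $\sigma$-split parabolic subalgebra.
\end{prp}
\begin{proof}
By Lemma \ref{bal} and Proposition \ref{open}, we have $\mathbb H^S(U,\CC)\neq0$. In particular, $U$ is not empty. Take a point $\mathbf Qk\in U$, and use the notation of Section \ref{secC}.

The Lie algebra of its stabilizer in $\mathbf H_\rc$ is conjugate to $(\fr\cap\k)\oplus(\fw\cap\k)$. So the unipotent radical of the stabilizer has dimension $n:=\dim\fw\cap\k$. Let $\mathbf R$ be a Levi factor of the stabilizer. Then $\mathbf R\backslash\mathbf H_\rc$ is an affine variety of dimension $S+n$, and it is a bundle of affine spaces over $U$. By the Poincar\'e lemma, the de Rham cohomology of $U$ with any quasi-coherent coefficients vanishes above degree $S+n$.

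The complex $\CC|_U$ is equivariant on a homogeneous space. Its cohomology sheaves are therefore the homogeneous bundles with fibers $\oH_i(\h';V\otimes\chi'^{-1})$. By Lemma \ref{fib}(b), they lie in degrees $\leq-\dim\fw$. Since $\mathbb H^S(U,\CC)\neq0$, we get $\dim\fw\leq n$. We conclude that
\begin{equation}\label{three}
\fv^-=0,\qquad\fw\subset\k,\qquad\text{$\fr$ acts on $F^\n$ by $\chi'$.}
\end{equation}

The first condition says that $\g_{a,b}=0$ if $ab>0$ and $a\neq b$, and that $\g_{a,a}\subset\h'$ for $a\neq0$. The second then says that $\g_{a,b}\subset\k$ unless $ab<0$ or $a=b=0$. Let $\q'=\l'\oplus\n'$ be the parabolic subalgebra defined by $x':=x-y$, so that $\q'=\bigoplus_{a\geq b}\g_{a,b}$. It follows that
\[
\n'\cap\p=\n\cap\p\quad\text{and}\quad\l'\cap\p=\l\cap\p .
\]

We claim that $\q'$ preserves the line $F^\n$. The summands of $\q'$ with $a\geq0$ lie in $\q$. The remaining nonzero summands are the $\g_{-a,-a}$ with $a>0$. Let $\alpha$ be a root of $\g_{a,a}$. The root spaces of $\pm\alpha$ lie in $\h'$, so the coroot lies in $\fr\cap[\h',\h']$. By \eqref{three}, it kills $F^\n$. The root space of $\alpha$ also kills $F^\n$, and hence so does the root space of $-\alpha$. This proves the claim, and shows that $F^{\n'}=F^\n$.

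The element $\Ad_k^{-1}x'$ lies in $\k^{-\sigma}$. It is semisimple, with real eigenvalues in every representation of $K$. By the conjugacy of Cartan subspaces \cite{KR}, it is $\mathbf H_\rc$-conjugate to an element of $\sqrt{-1}\Lie(K)^{-\sigma}$. That element defines a $\theta$-stable and $\sigma$-split parabolic subalgebra $\q''=\l''\oplus\n''$, which is $\mathbf K$-conjugate to $\q'$.

Thus $F^{\n''}$ is a line on which $\l''\cap\p$ acts trivially, so it is a unitary character of the corresponding Levi subgroup. The line $F^{\n''}\otimes\wtop(\n''\cap\p)$ is $\mathbf K$-conjugate to $F^\n\otimes\wtop(\n\cap\p)$, so it generates $\tau$. By the uniqueness recalled above, \eqref{VZ} holds for $\q''$.
\end{proof}

\subsection{A proof of Theorem \ref{D}}
If \eqref{VZ} holds for a $\sigma$-split $\q$, then Theorem \ref{C} gives
\[
\Hom_H(\pi,\chi)\cong\Hom_{L\cap H}(X,\varepsilon\chi).
\]
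The right side is one-dimensional if $X|_{L\cap H}=\varepsilon\chi$, and is zero otherwise. Together with Proposition \ref{split}, this proves all the assertions except the one about $\tau$.

Suppose that $\varphi\in\Hom_{L\cap H}(X,\varepsilon\chi)$ is nonzero. Then \eqref{star} holds everywhere, by Lemma \ref{bal}. Let $\Phi_X^K$ be Sun's map for the compact pair $(K,H_\rc)$, the parabolic subalgebra $\q\cap\k$, and the module $X|_{L_\rc}$. His construction commutes with the bottom layer map \cite[Proposition 1.9]{Sun}, so
\[
\Phi_X(\varphi)|_\tau=\Phi^K_X(\varphi).
\]

The module $X|_{L_\rc}\cong\tau^{\n_\rc}\otimes\wtop\n_\rc$ is attached to $\tau$. We apply Section \ref{secC} to $K$, with the same element $x$. The eigenvalue of $\beta$ on $\tau^{\n_\rc}$ is its eigenvalue on $F^\n$ plus $\tr(\beta|\n\cap\p)$. By \eqref{trace}, condition \eqref{star} for $F$ implies condition \eqref{star} for $\tau$. So $\Phi^K_X$ is injective by Proposition \ref{open}. This finishes the proof of Theorem \ref{D}.

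\subsection{A proof of Corollary \ref{mod}}
The algebra $\h$ acts semisimply on $F$, and $\chi_F=\chi^{-1}$ on $\h$. Hence $\Hom_H(F^\vee,\chi_F)\neq0$ implies that $\Hom_\h(F,\chi)\neq0$, and $\chi$ is balanced for $F$. By Theorem \ref{D}, the functional on $\pi$ does not vanish on $\tau$. Under this additional hypothesis, the corollary is \cite[Theorem A.3]{Sun}.

\section{A proof of Proposition \ref{sharp}}\label{secex}

\subsection{De Sitter space}
Let $G=\SO(p,1)^\circ$ with $p\geq4$, and let $H$ be the stabilizer of the first spacelike coordinate $x_1$. Put $r:=(p-1)/2$. Let $\pi_s$ be the spherical principal series, realized in the functions of degree $-r-s$ on the forward light cone. It is irreducible for $s\in\sqrt{-1}\R$ and for $s=r-1$.

The homogeneous distributions of degree $s-r$ on $\R$ form a two-dimensional space. Their pullbacks by $x_1$ are $H$-invariant functionals on $\pi_s$. Hence
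\[
\dim\Hom_H(\pi_s,\C)\geq2 .
\]

Take the $\sigma$-split $\q$ with $L=\SO(2)\times\SO(p-2,1)^\circ$. Then $\dim\n=p-1$ and $S=p-2$. Let $X_s$ be the tensor product of the character of weight $p-2$ of $\SO(2)$ with the irreducible spherical representation of $\SO(p-2,1)^\circ$ of parameter $s$. The first coordinate of $\Lambda$ is $r-1$, and its remaining coordinates are $s$ and those of $\rho_{\mathfrak{so}_{p-3}}$. So $\Lambda$ is the infinitesimal character of $\pi_s$.

The module $X_s$ is good for $s\in\sqrt{-1}\R$, and weakly good for $s=r-1$. In both cases $\Pi(X_s)$ is irreducible or zero \cite[Theorem 0.50]{KV}, and its bottom layer contains the trivial $K$-type. Therefore $\Pi(X_s)\cong\pi_s$.

For $s\in\sqrt{-1}\R$, the module $X_s$ is irreducible and infinite-dimensional over $L\cap H=\SO(p-2,1)^\circ$. So the source of $\Phi_{X_s}$ is zero, which proves (a).

For $s=r-1$, the module $X_s$ is a character, so the source has dimension at most one. Here $\BD$ is generated by the Casimir element, and $\Lambda$ has the form $\nu+\rho_\m$. So the whole target is leading, which proves (b).

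\subsection{A subgroup which is not symmetric}
Let $G=\GL_3(\C)$, and let $H=\SL_2(\C)$ be embedded in the upper left corner. A generic Borel subalgebra $\fb_0$ of $\mathfrak{gl}_3(\C)$ is a complement to $\mathfrak{sl}_2(\C)$. Hence the $\theta$-stable Borel subalgebra $\q=\fb_0\times\fb_0^{\mathrm t}$ satisfies \eqref{T}.

By \cite[Section 4]{Sun}, there are arbitrarily regular unitary characters $X$, attached to finite-dimensional modules, such that $\Pi(X)$ is an irreducible principal series $\chi_1\times\chi_2\times\chi_3$. Here the $\chi_i$ are distinct powers of $z/|z|$. The source of $\Phi_X$ has dimension at most one.

For characters $\psi_1,\psi_2$ of $\C^\times$, consider the function
\[
g\mapsto\psi_1(g_{33})\,\psi_2((g^{-1})_{31})\,\chi_2(\det g)^{-1}.
\]
It transforms on the right under $\GL_2(\C)$ by $\chi_2^{-1}\circ\det$. On the left, it transforms under the upper triangular group by a character whose middle component is $\chi_2^{-1}$, and whose other two components can be prescribed by the choice of $\psi_1,\psi_2$. Multiply $\psi_1$ and $\psi_2$ by $|\cdot|^t$. By Bernstein's theorem \cite{Be}, the resulting family of distributions continues meromorphically in $t$. For the appropriate $\psi_1,\psi_2$, its leading Laurent coefficient at $t=0$ is a nonzero functional on $\chi_1\times\chi_2\times\chi_3$ which transforms under $\GL_2(\C)$ by $\chi_2\circ\det$.

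Permuting the unitary characters $\chi_i$ does not change the representation. So we obtain three $H$-invariant functionals with distinct $\GL_2(\C)$-characters. They are linearly independent, and this proves (c).

\end{document}
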